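\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\title[Multiplication in Vector-Valued Anisotropic Function Spaces]{Necessary and Sufficient Conditions for Multiplication in Vector-Valued Anisotropic Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{0.5\baselineskip}
\setlength{\parindent}{0pt}

\begin{abstract}
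We determine the parameters for which every $m$-linear multiplication of Banach spaces induces a bounded multiplication of anisotropic Besov, Triebel-Lizorkin and Bessel potential spaces. The three scales may be mixed, the orders are arbitrary real numbers, and all borderline cases are included. In particular, the multiplication theorem of K\"ohne and Saal holds without the UMD property, without property $(\alpha)$, and without three of its six constraints, one of which they conjectured to be superfluous. We also obtain the complete answer for scalar-valued and Hilbert space-valued functions, and we isolate the cases in which the geometry of the Banach spaces matters.
\end{abstract}
\maketitle

\section*{Introduction}
When a quasilinear parabolic problem is solved by maximal regularity, the linear theory dictates the function spaces, and the non-linear terms have to be estimated in them. These spaces are anisotropic and often vector-valued. One therefore needs to know when an embedding
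\[
A_1\bullet\dots\bullet A_m\hookrightarrow A
\]
holds, where $\bullet$ is a multiplication of Banach spaces and $A_1,\dots,A_m,A$ are Besov spaces $B^{s,\omega}_{p,q}$, Triebel-Lizorkin spaces $F^{s,\omega}_{p,q}$ or Bessel potential spaces $H^{s,\omega}_p$.

The scalar-valued theory is presented by {\scshape T.~Runst} and {\scshape W.~Sickel} in \cite[Chapter~4]{RS}. {\scshape W.~Sickel} and {\scshape H.~Triebel} \cite{ST} characterized the H\"older type inequalities for spaces of equal order. For two anisotropic factors {\scshape J.~Johnsen} \cite{Jo} found necessary conditions and sufficient conditions that match, apart from some borderline cases, if all spaces are Besov spaces or all are Triebel-Lizorkin spaces. More recent sufficient conditions are given in \cite{HMT} and, for mixed scales, in \cite{Dr}.

Vector-valued Besov and Sobolev spaces were treated by {\scshape H.~Amann} \cite{Am91,Am19}. Bessel potential spaces are harder, since they coincide with $F^s_{p,2}$ only for Hilbert space-valued functions. The multiplier theorems of {\scshape M.~Meyries} and {\scshape M.~Veraar} \cite{MV} and of {\scshape N.~Lindemulder} \cite{Li17,Li21} for this scale assume the UMD property. The result closest to ours is due to {\scshape M.~K\"ohne} and {\scshape J.~Saal} \cite[Theorem~1.7]{KS}. It concerns $B^{s,\omega}_{p,p}$ and $H^{s,\omega}_p$ with $s\ge0$ and $1<p<\infty$, with values in UMD-spaces that have property $(\alpha)$ unless the weight is isotropic. It requires three natural inequalities and six further constraints (a)--(f). In \cite[Remark~1.8~(h)]{KS} it is conjectured that constraint (d) can be dropped.

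The algebra property of $H^{s,\omega}_p(\bR^d,E)$ shows what these hypotheses cost. For the parabolic weight $\omega=(2,1)$, constraint (d) admits only even integers $s$. The UMD property excludes $E=\cL(\ell_2)$ and the convolution algebra $E=L_1(\bR)$. We shall see that neither restriction is needed.

More generally, Theorem~\ref{main} gives necessary and sufficient conditions for any number of factors, any mixture of the three scales and all real orders. Two observations make this possible. First, after dualizing the target space the problem is symmetric in $m+1$ spaces, and most cases follow from a single lemma. Second, the only paraproduct that seems to need the UMD property is, up to an absolutely summable commutator, a paraproduct of order zero, and H\"older's inequality applies to it.

Section~\ref{sec:main} contains the notation and the results. Theorem~\ref{main} is proved in Sections~\ref{sec:suff} and~\ref{sec:nec}, and its refinement for UMD-spaces and Hilbert spaces in Section~\ref{sec:umd}. Section~\ref{sec:appl} gives two applications. Auxiliary estimates are collected in the appendix.

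\section{Notation and Main Results}\label{sec:main}
\subsection{Anisotropic Function Spaces}
Fix $\nu\in\bN$ and $n,\omega\in\bN^\nu$. Put $\bR^d=\bR^{n_1}\times\dots\times\bR^{n_\nu}$, $N=\omega\cdot n$ and $\dot\omega=\operatorname{lcm}\{\omega_1,\dots,\omega_\nu\}$, as well as
\[
D_kx=(2^{k\omega_1}x_1,\dots,2^{k\omega_\nu}x_\nu),\qquad
\rho(x)=\Big(\sum_{\mu=1}^\nu|x_\mu|^{2\dot\omega/\omega_\mu}\Big)^{1/2\dot\omega}.
\]
Then $\rho$ is subadditive, $\rho(D_kx)=2^k\rho(x)$ and $\det D_k=2^{kN}$. The Bessel potential $J^s$ is the Fourier multiplier with symbol $(1+\rho^{2\dot\omega})^{s/2\dot\omega}$. Fix an even smooth function $\psi$ with $\psi=1$ on $\{\rho\le1\}$ and $\psi=0$ on $\{\rho\ge2\}$. Let $P_k$ have symbol $\psi(D_{-k}\,\cdot)$ for $k\ge0$, let $P_k=0$ for $k<0$, and set $\Delta_k=P_k-P_{k-1}$. The spectrum of a function is the support of its Fourier transform.

Banach spaces are complex, their norms are written $|\cdot|$, and $\|\cdot\|_p$ is the norm of $L_p(\bR^d,E)$. For $X\in\{B,F,H\}$ the space $X^{s,\omega}_{p,q}(\bR^d,E)$ consists of the $E$-valued tempered distributions $f$ for which
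\[
\big\|(2^{ks}\Delta_kf)_{k\ge0}\big\|_{\ell_q(L_p)},\qquad
\big\|(2^{ks}\Delta_kf)_{k\ge0}\big\|_{L_p(\ell_q)},\qquad
\|J^sf\|_p,
\]
respectively, is finite. Throughout, $s\in\bR$, $1\le q\le\infty$ and $1<p<\infty$. For $X=B$ we also admit $p=1$ and $p=\infty$. For $X=H$ there is no parameter $q$. The Sobolev index of the space is $\ind=(s-N/p)/\dot\omega$.

\subsection{Multiplication in Anisotropic Function Spaces}
Let $m\ge2$. A \emph{multiplication} is a bounded $m$-linear map $\bullet:E_1\times\dots\times E_m\to E$ of Banach spaces. For $A_l=[X_l]^{s_l,\omega}_{p_l,q_l}(\bR^d,E_l)$ and $A=X^{s,\omega}_{p,q}(\bR^d,E)$ we study the estimate
\begin{equation}\label{M}
\|u_1\bullet\dots\bullet u_m\|_A\le C\prod_{l=1}^m\|u_l\|_{A_l},\qquad u_l\in\cS(\bR^d,E_l).
\end{equation}
It says that the pointwise product extends continuously to the closures of the Schwartz functions. These closures are the whole spaces $A_l$ if the $p_l$ and $q_l$ are finite.

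We treat the dual of the target as an additional factor. Thus let $I=\{0,\dots,m\}$,
\[
(X_0,s_0,p_0,q_0,E_0)=(X,-s,p',q',E'),\qquad
\lambda(e_0,\dots,e_m)=\langle e_1\bullet\dots\bullet e_m,e_0\rangle,
\]
and define $A_0$ like the other $A_l$. For $l\in I$ put
\[
\sigma_l=s_l-\frac N{p_l},\qquad
r_l=\begin{cases}q_l,&X_l=B,\\ p_l,&X_l\in\{F,H\},\end{cases}
\qquad\text{and let}\qquad Z=\{l\in I:s_l=0\}.
\]
We use the following terms.
\begin{itemize}
\item A set $M\subseteq I$ is \emph{critical} if $|M|\ge2$ and $\sum_{l\in M}\sigma_l=-N$.
\item A set $R\subseteq I$ is \emph{resonant} if $|R|\ge2$ and $s_i+s_j=0$ for all distinct $i,j\in R$. Such a set is a pair or a subset of $Z$, and $\sum_{l\in R}s_l=0$.
\item An index $j$ is a \emph{partner} of $i$ if $\{i,j\}$ is resonant, $X_i\ne H$, and either $X_j=H$ or $|Z|\ge3$. An index that has a partner is \emph{exposed}.
\end{itemize}

\begin{theorem}\label{main}
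The estimate \eqref{M} holds for every multiplication of Banach spaces if and only if
\[
\text{\upshape(i)}\ \ s_i+s_j\ge0\ \ (i\ne j),\qquad
\text{\upshape(ii)}\ \ \sum_{l\in I}\frac1{p_l}\ge1,\qquad
\text{\upshape(iii)}\ \ \sum_{l\in M}\sigma_l\ge-N\ \ (M\subseteq I,\ |M|\ge2),
\]
and the following conditions are satisfied.
\begin{itemize}
\item[(a)] If $M$ is critical and $R\subseteq M$ is resonant or empty, then $\sum_{l\in R}\frac1{p_l}+\sum_{l\in M\setminus R}\frac1{r_l}\ge1$.
\item[(b)] If $M$ is critical, $l\notin M$ and $\sigma_l=0$, then $r_l=1$.
\item[(c)] Let $\{i,j\}$ be resonant. If $X_i,X_j\ne H$, then $\frac1{q_i}+\frac1{q_j}\ge1$. If $X_i=B\ne X_j$, then $q_i\le p_i$.
\item[(d)] If $i$ is exposed, then $q_i=1$.
\end{itemize}
Conditions {\upshape(i)--(iii)} and {\upshape(a)--(c)} are necessary as soon as \eqref{M} holds for one non-zero multiplication. Condition {\upshape(d)} is necessary as soon as \eqref{M} holds for all multiplications of UMD-spaces with property $(\alpha)$.
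\end{theorem}

For the spaces of \cite{KS} the theorem takes the following form.

\begin{corollary}\label{cor}
Let $A_1,\dots,A_m,A$ belong to the scales $B^{s,\omega}_{p,p}$ and $H^{s,\omega}_p$ with $s\ge0$ and $1<p<\infty$, and let $\ind_1,\dots,\ind_m,\ind$ be their indices. Then \eqref{M} holds for every multiplication of Banach spaces if and only if
\begin{equation}\label{KS}
s\le\min_{1\le j\le m}s_j,\qquad \frac1p\le\sum_{j=1}^m\frac1{p_j},\qquad
\ind\le\min_{\varnothing\ne M'\subseteq\{1,\dots,m\}}\ \sum_{j\in M'}\ind_j,
\end{equation}
and the following conditions are satisfied.
\begin{itemize}
\item[(1)] If $X_j\ne X$, then $s_j>s$.
\item[(2)] If $X=B$, then $s_j=s$ implies $p_j=p$, and at most one of $s_1,\dots,s_m$ vanishes.
\item[(3)] If $\ind_j=0$, then the last inequality in \eqref{KS} is strict or all other factors have positive index.
\end{itemize}
\end{corollary}

\begin{proof}
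Since $\sigma_0=-N-\dot\omega\ind<0$, conditions (i)--(iii) reduce to \eqref{KS}, and the critical sets are the sets $\{0\}\cup M'$ with $M'\ne\varnothing$ and $\ind=\sum_{j\in M'}\ind_j$. Condition (a) is automatic, because $r_l=p_l$ and, by (i),
\begin{equation}\label{auto}
\sum_{l\in M}\frac1{p_l}=1+\frac1N\sum_{l\in M}s_l\ge1\qquad\text{for critical }M.
\end{equation}
Condition (d) now forbids exposed indices. This amounts to (1) and the second half of (2). Then (c) says that $p_j\le p$ if $X=B$ and $s_j=s$, while \eqref{KS} gives $p_j\ge p$.

Finally, (b) says that every $M'$ as above contains all $j$ with $\ind_j=0$. This follows from (3). Conversely, assume (b), let $\ind_j=0$, and suppose that such an $M'$ exists. Then $M'=\{j\}$, since otherwise $j$ could be removed from it. Hence $\ind=0$. The other indices are non-negative by \eqref{KS} and non-zero by (b).
\end{proof}

\begin{remark}
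(a) Corollary~\ref{cor} removes from \cite[Theorem~1.7]{KS} all assumptions on the Banach spaces, as well as the constraints called (c), (d) and (e) there. In particular it proves the conjecture mentioned in the introduction. Conditions (1), (2) and (3) are the optimal forms of the remaining constraints (a), (b) and (f).

(b) If no index is exposed, Theorem~\ref{main} decides \eqref{M} for each individual non-zero multiplication, and the answer is the same as for scalars. This is always so if all spaces are Bessel potential spaces. By \eqref{auto} only (i)--(iii) and (b) then remain.

(c) Several of our tools are classical. For paraproducts, and for test functions built from dilated bumps and lacunary sums, see \cite{Jo,RS,ST}. The symmetric formulation is customary for $L_2$-based product estimates, see \cite{DFS}. Passing through $F^s_{p,1}\hookrightarrow H^s_p\hookrightarrow F^s_{p,\infty}$ is an idea of {\scshape H.-J.~Schmeisser} and {\scshape W.~Sickel}, which was combined with Jawerth-Franke embeddings to estimate vector-valued paraproducts in \cite{MV}. The kernel identity in Subsection~\ref{HH} is the usual commutator device, see \cite[Chapter~2]{BCD}.
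\end{remark}

\subsection{Multiplication and the Geometry of Banach Spaces}
For a given multiplication, condition (d) can sometimes be relaxed. Let $(\eps_k)$ be independent random signs. A Banach space has \emph{type} $q$ if $\bE|\sum_k\eps_ka_k|\le C\|(a_k)\|_{\ell_q}$ for all finite sequences. For a non-zero space this forces $q\le2$. Given $i\ne j$, we write $\lambda(a,b,e)$ for the value of $\lambda$ at $a\in E_i$, $b\in E_j$ and $e=(e_l)_{l\ne i,j}$.

\begin{theorem}\label{umd}
Let $\bullet$ be a non-zero multiplication of UMD-spaces, and assume the necessary conditions {\upshape(i)--(iii)} and {\upshape(a)--(c)}.
\begin{itemize}
\item[(A)] Let $|Z|\le2$. Then \eqref{M} holds if and only if, whenever $j$ is a partner of $i$,
\begin{equation}\label{T}
\Big|\sum_k\lambda(a_k,b_k,e)\Big|\le C\,\|(a_k)\|_{\ell_{q_i}}\ \bE\Big|\sum_k\eps_kb_k\Big|\ \prod_{l\ne i,j}|e_l|
\end{equation}
for all $e$ and all finite sequences $(a_k)$ in $E_i$ and $(b_k)$ in $E_j$.
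\item[(B)] Let $|Z|\ge3$. Then \eqref{M} holds if, for every exposed $i$, the space $E_i$ has type $q_i$, and $q_i\le p_i$ in case $X_i=B$. The converse is true provided that every exposed $i$ has a partner $j$ such that, for some $e$,
\begin{equation}\label{norming}
|a|\le C\sup_{|b|\le1}|\lambda(a,b,e)|,\qquad a\in E_i.
\end{equation}
\item[(C)] Let $E_1,\dots,E_m,E$ be Hilbert spaces. Then \eqref{M} holds if and only if every exposed $i$ satisfies $q_i\le2$, and $q_i\le p_i$ in case $X_i=B$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Part (C) contains the scalar-valued case. Within our range of $p$ and $q$, and for the estimate \eqref{M}, it settles the borderline and mixed cases of question (III) in \cite{Jo}, for any number of factors. Many of the individual scalar conditions are known from \cite{Jo,RS,ST}. What appears to be new there is the complete list.

(b) Inequality \eqref{T} says that the operators $b\mapsto\lambda(\cdot,b,e)$ from $E_j$ to $E_i'$ have cotype $q_i'$, uniformly for bounded $e$. Part (A) applies whenever $s>0$.

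(c) For an individual multiplication with exposed indices we claim no characterization beyond (A)--(C). Quasi-Banach parameters, and the spaces $F$ and $H$ with $p\in\{1,\infty\}$, are not considered.
\end{remark}

\section{Proof of Theorem \ref{main}: Sufficiency of the Conditions}\label{sec:suff}
By Lemma~\ref{basic}~(d), the estimate \eqref{M} is equivalent to
\begin{equation}\label{form}
|\Lambda|\lesssim\prod_{l\in I}\|f_l\|_{A_l},\qquad
\Lambda:=\int_{\bR^d}\lambda(f_0(x),\dots,f_m(x))\,dx,\qquad f_l\in\cS(\bR^d,E_l).
\end{equation}
From now on the index $0$ plays no special role. In this section we assume (i)--(iii) and (a)--(c), and we point out where (d) is used. We normalize $\|f_l\|_{A_l}\le1$.

\subsection{Preliminaries}
Put $w_k(x)=2^{kN}(1+2^k\rho(x))^{-N-1}$ and $f^*_{l,k}=w_k*|\Delta_kf_l|$. A sequence $(v_k)_{k\ge0}$ of non-negative functions is \emph{controlled by} $(s,p,r)$ if $\|v_k\|_p\lesssim2^{-ks}$ and
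\[
\big\|\big(2^{k(s-N/p+N/u)}\|v_k\|_u\big)_k\big\|_{\ell_r}\le C_u\qquad\text{whenever }u>p\text{ or }u=\infty.
\]
By Lemmas~\ref{basic} and~\ref{jaw} we have $|\Delta_kf_l|\lesssim f^*_{l,k}$, and $(f^*_{l,k})_k$ is controlled by $(s_l,p_l,r_l)$.

\begin{lemma}\label{master}
Let finitely many triples $(s_l,p_l,r_l)$ satisfy {\upshape(i)--(iii)}, and let $s_i+s_j>0$ for two indices $i\ne j$. Assume {\upshape(a)} with $R=\varnothing$ and {\upshape(b)} for the critical sets containing $i$ and $j$. If $(v_{l,k})_k$ is controlled by $(s_l,p_l,r_l)$ and $V_{l,k}=\sum_{\kappa\le k}v_{l,\kappa}$, then
\[
\sum_{k\ge0}\int v_{i,k}\,v_{j,k}\prod_{l\ne i,j}V_{l,k}\,dx\lesssim1.
\]
\end{lemma}

\begin{proof}
We apply H\"older's inequality to each integral, with exponents $u_l\ge p_l$ satisfying $\sum_l1/u_l=1$. Write $\theta_l=\sigma_l+N/u_l$. In order to choose the exponents, put
\[
\beta_i=\frac N{p_i},\qquad\beta_j=\frac N{p_j},\qquad
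\beta_l=\min\Big\{\frac N{p_l},\,\max\{-\sigma_l,0\}\Big\}\quad(l\ne i,j).
\]

{\bfseries Case 1:} $\sum_l\beta_l\le N$. By (ii) we can choose $N/u_l\in[\beta_l,N/p_l]$. Then $\theta_i=s_i$, $\theta_j=s_j$, and $\theta_l\ge\min\{s_l,0\}$ for all other $l$. Hence the $k$-th integral is bounded by a polynomial in $k$ times $2^{-k\delta}$, where
\[
\delta=s_i+s_j+\sum_{l\ne i,j}\min\{s_l,0\}.
\]
If the last sum vanishes, then $\delta>0$ by assumption. Otherwise (i) shows that exactly one $s_l$ is negative and that $s_i,s_j\ge-s_l$, so again $\delta>0$.

{\bfseries Case 2:} $\sum_l\beta_l>N$. We choose $N/u_l=\vartheta\beta_l$ with $\vartheta=N/\sum_l\beta_l<1$. Then $u_l>p_l$ or $u_l=\infty$ for every $l$. Thus $\|v_{l,k}\|_{u_l}\le2^{-k\theta_l}c_{l,k}$ with $\|(c_{l,k})_k\|_{\ell_{r_l}}\lesssim1$. Let $M=\{i,j\}\cup\{l:\sigma_l<0\}$.

For $l\in M\setminus\{i,j\}$ we have $\theta_l\le(1-\vartheta)\sigma_l<0$. Hence $V_{l,k}$ obeys the same bound as $v_{l,k}$, once $(c_{l,k})_k$ is replaced by its convolution with the summable sequence $(2^{k\theta_l})_{k\ge0}$. For $l\notin M$ we have $u_l=\infty$ and $\|V_{l,k}\|_\infty\lesssim k+1$. This improves to $\|V_{l,k}\|_\infty\lesssim1$ if $\sigma_l>0$ or $r_l=1$. The series is therefore bounded by
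\[
\sum_k2^{-k\delta}\prod_{l\in M}c_{l,k}\prod_{l\notin M}\|V_{l,k}\|_\infty,\qquad
\delta=\sum_{l\in M}\theta_l=N+\sum_{l\in M}\sigma_l\ge0.
\]
If $\delta>0$, we are done. If $\delta=0$, then $M$ is critical. The last product is then bounded by (b), and the remaining sum is bounded by (a) and H\"older's inequality.
\end{proof}

\begin{lemma}\label{gamma}
Let $R\subseteq I$ be a maximal resonant set. Then $\frac1t:=1-\sum_{l\in R}\frac1{p_l}\ge0$, and
\[
\Gamma_R:=\prod_{l\notin R}\ \sum_{k\ge0}f^*_{l,k}\qquad\text{satisfies}\qquad\|\Gamma_R\|_t\lesssim1.
\]
\end{lemma}

\begin{proof}
Either $R=Z$, or $R$ is a pair containing an index of negative order. In both cases (i) gives $s_l>0$ for $l\notin R$. Condition (iii) for $M=R$ means $1/t\ge0$.

If $t=\infty$, then $R$ is critical. For $l\notin R$ we obtain $\sigma_l\ge0$ from (iii), and then $\sum_k\|f^*_{l,k}\|_\infty\lesssim1$ from (b). This proves the claim.

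Let $t<\infty$, so that $R\ne I$ by (ii). Let $g\ge0$ with $\|g\|_{t'}\le1$. Sorting the terms of $\Gamma_R$ by their largest frequency gives
\[
\Gamma_R\le\sum_{j\notin R}\sum_k\Pi_{j,k},\qquad
\Pi_{j,k}=f^*_{j,k}\prod_{l\notin R\cup\{j\}}\ \sum_{\kappa\le k}f^*_{l,\kappa}.
\]
By Lemma~\ref{basic}~(a) we have $\Pi_{j,k}(x)\lesssim\Pi_{j,k}(y)$ for $\rho(x-y)\le2^{-k}$. Hence $\Pi_{j,k}\lesssim w_k*\Pi_{j,k}$, and
\[
\int g\,\Gamma_R\,dx\lesssim\sum_{j\notin R}\sum_k\int(w_k*g)\,\Pi_{j,k}\,dx.
\]
Now merge $R$ into a single index $\star$ with the triple $(0,t',t')$. By Lemma~\ref{jaw} this triple controls $(w_k*g)_k$. We have $\sigma_\star=\sum_{l\in R}\sigma_l$ and $1/p_\star=1/r_\star=\sum_{l\in R}1/p_l$. So the new system satisfies (i)--(iii), and its critical sets containing $\star$ correspond to the old critical sets containing $R$. Conditions (a), with this $R$, and (b) thus allow us to apply Lemma~\ref{master} to each pair $\{\star,j\}$.
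\end{proof}

\subsection{The Case $|Z|\ge3$}\label{Z3}
For $l\in Z$, condition (d) gives $X_l=H$ or $q_l=1$. Either way $\|f_l\|_{p_l}\lesssim1$. Lemma~\ref{gamma} with $R=Z$ and H\"older's inequality yield
\[
|\Lambda|\lesssim\|\Gamma_Z\|_t\prod_{l\in Z}\|f_l\|_{p_l}\lesssim1.
\]

\subsection{The Case $|Z|\le2$: Non-Resonant Pairs}
We expand $\Lambda$ into the absolutely convergent series
\[
\Lambda=\sum_{(k_l)\in\bN_0^I}\int\lambda(\Delta_{k_0}f_0,\dots,\Delta_{k_m}f_m)\,dx=\sum_{\{i,j\}}\Lambda_{ij}.
\]
Here $\Lambda_{ij}$ collects the terms for which $(k_i,i)$ and $(k_j,j)$ are the two lexicographically largest of the pairs $(k_l,l)$. A term vanishes unless the sum of the $m+1$ spectra contains $0$. Since $\rho$ is subadditive, only terms with $|k_i-k_j|\le c:=2+\lceil\log_2m\rceil$ contribute to $\Lambda_{ij}$. With $\tilde f_{l,k}=\sum_{\mu=0}^cf^*_{l,k+\mu}$ we obtain
\begin{equation}\label{abs}
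|\Lambda_{ij}|\lesssim\sum_k\int\tilde f_{i,k}\,\tilde f_{j,k}\prod_{l\ne i,j}\ \sum_{\kappa\le k}f^*_{l,\kappa}\,dx.
\end{equation}
If $s_i+s_j>0$, then Lemma~\ref{master} shows that $|\Lambda_{ij}|\lesssim1$.

It remains to treat the resonant pairs $R=\{i,j\}$. They are maximal because $|Z|\le2$. So $\Gamma:=\Gamma_R$ satisfies $\|\Gamma\|_t\lesssim1$, where $\frac1t+\frac1{p_i}+\frac1{p_j}=1$.

\subsection{The Case $|Z|\le2$: Resonant Pairs with $(X_i,X_j)\ne(H,H)$}
From \eqref{abs} we get
\[
|\Lambda_{ij}|\lesssim\sum_k\int\Gamma\cdot2^{ks_i}\tilde f_{i,k}\cdot2^{ks_j}\tilde f_{j,k}\,dx.
\]
Set $q_l=\infty$ if $X_l=H$. Then $1/q_i+1/q_j\ge1$, by (d) if one of the two spaces is a Bessel potential space, and by (c) otherwise.

We use Lemma~\ref{basic}~(b). If $X_i=X_j=B$, the two sequences are bounded in $\ell_{q_i}(L_{p_i})$ and $\ell_{q_j}(L_{p_j})$. In all other cases they are bounded in $L_{p_i}(\ell_{q_i})$ and $L_{p_j}(\ell_{q_j})$. For a Besov factor this last statement follows from Minkowski's inequality, since $q_l\le p_l$ by (c). In each case H\"older's inequality gives $|\Lambda_{ij}|\lesssim1$.

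\subsection{The Case $|Z|\le2$: Resonant Pairs with $X_i=X_j=H$}\label{HH}
Put $g=J^{s_i}f_i$ and $h=J^{s_j}f_j$, and let $\cM$ be the maximal operator from the appendix. Fix $(k_l)_{l\ne i,j}$ and define
\[
\kappa=\max_{l\ne i,j}k_l,\qquad
G(x)=\lambda\big(\,\cdot\,,\,\cdot\,,(\Delta_{k_l}f_l(x))_{l\ne i,j}\big),\qquad
\gamma=\prod_{l\ne i,j}f^*_{l,k_l}.
\]
Thus $G(x)$ is a bilinear form on $E_i\times E_j$. Lemma~\ref{basic}~(a) and a telescoping sum give
\begin{equation}\label{lip}
|G(x)|\lesssim\gamma(x),\qquad
|G(x)-G(x-z)|\lesssim2^\kappa\rho(z)\big(1+2^\kappa\rho(z)\big)^{m(N+1)}\gamma(x).
\end{equation}
For suitable $\kappa_i,\kappa_j\in\{\kappa,\kappa+1\}$, the terms of $\Lambda_{ij}$ with these $k_l$ add up to $S(f_i,f_j)$, where
\[
S(u,v)=\sum_{k\ge\kappa_i,\ k'\ge\kappa_j}\int G(\Delta_ku,\Delta_{k'}v)\,dx
=\int G\big(u-P_{\kappa_i-1}u,\ v-P_{\kappa_j-1}v\big)\,dx.
\]
We claim that
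\begin{equation}\label{claim}
|S(f_i,f_j)|\lesssim\int\gamma\cdot\cM\cM g\cdot\cM h\,dx.
\end{equation}
The second formula for $S$ shows that $S(g,h)$ obeys this bound. We compare $S(f_i,f_j)$ with $S(g,h)$ term by term. In both series only $|k-k'|\le c$ contributes.

Let $\Theta$ be the convolution kernel of $J^{s_j}\sum_{|\mu|\le c+1}\Delta_{k+\mu}$. It is even, and $s_i=-s_j$ gives
\[
\Theta*\Delta_kg=\Delta_kf_i,\qquad\Theta*\Delta_{k'}f_j=\Delta_{k'}h.
\]
Therefore
\begin{multline*}
\int G(\Delta_kf_i,\Delta_{k'}f_j)\,dx-\int G(\Delta_kg,\Delta_{k'}h)\,dx\\
=\iint\Theta(x-y)\,\big[G(x)-G(y)\big]\big(\Delta_kg(y),\Delta_{k'}f_j(x)\big)\,dy\,dx.
\end{multline*}
By \eqref{kernel}, \eqref{lip} and $k\ge\kappa$ we have
\[
|\Theta(x-y)|\,|G(x)-G(y)|\lesssim2^{ks_j}\,2^{\kappa-k}\,w_k(x-y)\,\gamma(x).
\]
Moreover, $|\Delta_kg|\lesssim\cM g$ and $2^{ks_j}|\Delta_{k'}f_j|\lesssim\cM h$. So the difference is at most a constant times $2^{\kappa-k}$ times the right-hand side of \eqref{claim}. Summing over $k$ and $k'$ proves \eqref{claim}.

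Finally, the sum of the functions $\gamma$ over all $(k_l)_{l\ne i,j}$ is $\Gamma$. Hence
\[
|\Lambda_{ij}|\lesssim\|\Gamma\|_t\,\|\cM\cM g\|_{p_i}\|\cM h\|_{p_j}\lesssim1.
\]
This completes the proof of sufficiency.

\section{Proof of Theorem \ref{main}: Necessity of the Conditions}\label{sec:nec}
\subsection{Preliminaries}\label{prel}
Assume \eqref{form} with $\lambda\ne0$. Testing with scalar multiples of fixed vectors gives \eqref{form} for scalar functions and $\Lambda=\int f_0\cdots f_m\,dx$. All norms of test functions below are estimated by Lemma~\ref{basic}~(c).

Fix $\phi\in\cS(\bR^d)$ with $\phi\ge0$, $\hat\phi\ge0$, $\phi\ge1$ on $Q=[0,1]^d$, and spectrum in $\{\rho\le1/(2m)\}$. A multiple of the square of the inverse Fourier transform of a narrow, even, non-negative bump will do. \emph{Every factor $f_l$ that is not specified equals $\phi$.}

Write $\chi_\xi(x)=\exp(\mathrm i\,\xi\cdot x)$. Fix $\eta$ with $\rho(\eta)=1$ and put $\xi_k=D_k\eta$. For $S\subseteq I$ with $|S|\ge2$, let one of the vectors $\eta^S_l$, $l\in S$, equal $(1-|S|)\eta$ and let the others equal $\eta$. Then $\sum_{l\in S}\eta^S_l=0$ and $1\le\rho(\eta^S_l)\le m$.

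\subsection{The Conditions (i) and (ii)}
The choice $f_i=\chi_{\xi_k}\phi$, $f_j=\chi_{-\xi_k}\phi$ gives $1\lesssim2^{k(s_i+s_j)}$. The choice $f_l=\phi(D_{-k}\,\cdot)$ for all $l$ gives $2^{kN}\lesssim\prod_l2^{kN/p_l}$. Let $k\to\infty$.

\subsection{The Conditions (iii), (a) and (b)}
Let $|M|\ge2$, put $\delta=N+\sum_{l\in M}\sigma_l$, and let $R\subseteq M$ be resonant or empty. Fix distinct points $z_1,\dots,z_K\in Q$. For large $k$ and $l\in M$ put $\phi_{l,\mu}(x)=(\chi_{\eta^M_l}\phi)(D_{k+\mu}(x-z_\mu))$ and
\[
f_l=\sum_{\mu=1}^K2^{-(k+\mu)\sigma_l}\phi_{l,\mu}\quad(l\in M\setminus R),\qquad
f_l=2^{-2ks_l}\chi_{D_{2k}\eta^R_l}\sum_{\mu=1}^K2^{(k+\mu)N/p_l}\phi_{l,\mu}\quad(l\in R).
\]
The function $2^{(k+\mu)N/p_l}|\phi_{l,\mu}|$ has constant $L_{p_l}$-norm, and its norm outside any fixed neighbourhood of $z_\mu$ tends to $0$ as $k\to\infty$. For large $k$ we therefore have $\|f_l\|_{A_l}\lesssim K^{1/r_l}$ for $l\in M\setminus R$, and $\|f_l\|_{A_l}\lesssim K^{1/p_l}$ for $l\in R$. The constants do not depend on $K$.

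The terms of $\Lambda$ that involve two different points $z_\mu$ decay faster than any power of $2^{-k}$. In the remaining $K$ terms all characters cancel. Since $\sum_{l\in R}s_l=0$, the $\mu$-th of them is $\gtrsim2^{-(k+\mu)\delta}$. Taking $K=1$ and $k\to\infty$ gives $\delta\ge0$, which is (iii). If $\delta=0$, we obtain
\[
K\lesssim\prod_{l\in R}K^{1/p_l}\prod_{l\in M\setminus R}K^{1/r_l}
\]
for all $K$, which is (a).

Now let $M$ be critical, $j\notin M$ and $\sigma_j=0$. Use the above functions with $K=1$, $z_1=0$ and $R=\varnothing$, but let $f_j$ be arbitrary. As $k\to\infty$ we get $|f_j(0)|\lesssim\|f_j\|_{A_j}$. For $f_j=\sum_{\mu=1}^K(\chi_\eta\phi)(D_\mu\,\cdot)$ we have $f_j(0)\ge K$ and $\|f_j\|_{A_j}\lesssim K^{1/r_j}$. The latter is immediate if $X_j=B$, and otherwise it follows from
\[
\sum_{\mu=1}^K2^{\mu N/p_j}\phi(D_\mu x)\lesssim\min\big\{2^{KN/p_j},\ \rho(x)^{-N/p_j},\ \rho(x)^{-N-1}\big\}.
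\]
Hence $r_j=1$, which is (b).

\subsection{The Condition (c)}\label{necc}
Let $\{i,j\}$ be resonant, and let $g_1,\dots,g_K\in\cS(\bR^d)$ have compact spectra. For large $k$ the functions
\[
f_i=\sum_{\mu=1}^K2^{-(k+\mu)s_i}\chi_{\xi_{k+\mu}}g_\mu,\qquad
f_j=\sum_{\mu=1}^K2^{-(k+\mu)s_j}\chi_{-\xi_{k+\mu}}g_\mu
\]
give $\Lambda=\sum_\mu\int g_\mu^2\phi^{m-1}dx$, because the spectra of the mixed terms do not contain $0$. If $X_i,X_j\ne H$, the choice $g_\mu=\phi$ yields $K\lesssim K^{1/q_i+1/q_j}$.

Next let $X_i=B\ne X_j$. Take $K=2^{\kappa N}$ and $g_\mu(x)=\phi(D_\kappa x-z_\mu)$, where $z_\mu$ runs through $\bZ^d\cap D_\kappa[0,1)^d$. Then $\sum_\mu g_\mu^2\ge1$ on $Q$, so $\Lambda\ge1$. The sum $\sum_\mu g_\mu$ is bounded in $L_1\cap L_\infty$, so $\|f_j\|_{A_j}\lesssim1$. Since $\|f_i\|_{A_i}\lesssim K^{1/q_i-1/p_i}$, we conclude that $q_i\le p_i$.

\subsection{The Condition (d)}
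The next lemma holds for arbitrary Banach spaces.

\begin{lemma}\label{geom}
Assume \eqref{form} with $\lambda\ne0$, and let $j$ be a partner of $i$. If $X_j=H$, then \eqref{T} holds. If $|Z|\ge3$, then $q_i\le p_i$ in case $X_i=B$, and \eqref{norming} implies that $E_i$ has type $q_i$.
\end{lemma}

\begin{proof}
For $f\in\cS(\bR^d,E_i)$ and $g\in\cS(\bR^d,E_j)$ with compact spectra we have
\begin{equation}\label{frozen}
\Big|\int\phi^{m-1}\lambda(f,g,e)\,dx\Big|\lesssim\|f\|_{A_i}\|J^{s_j}g\|_{p_j}\prod_{l\ne i,j}|e_l|.
\end{equation}
If $X_j=H$, this is \eqref{form} with $f_l=\phi e_l$ for $l\ne i,j$. If $|Z|\ge3$, then $i,j\in Z$ by (i). In that case we pick a third index $l\in Z$ and take instead $f_j=\chi_{\xi_k}g$ and $f_l=\chi_{-\xi_k}\phi e_l$, with $k$ large.

Let $X_j=H$. For $k,k'\ge1$ the integral $\int\phi^m\chi_{\xi_k}J^{-s_j}(\chi_{-\xi_{k'}}\phi)\,dx$ vanishes if $k\ne k'$. If $k=k'$, it is a positive number $c_k$ comparable to $2^{-ks_j}=2^{ks_i}$, by Plancherel's theorem and $\hat\phi\ge0$. We insert
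\[
f=\phi\sum_k\eps_kc_k^{-1}\chi_{\xi_k}a_k,\qquad
g=J^{-s_j}\Big(\phi\sum_k\eps_k\chi_{-\xi_k}b_k\Big)
\]
into \eqref{frozen} and obtain
\[
\Big|\sum_k\lambda(a_k,b_k,e)\Big|\lesssim\|(a_k)\|_{\ell_{q_i}}\Big\|\phi\sum_k\eps_k\chi_{-\xi_k}b_k\Big\|_{p_j}\prod_{l\ne i,j}|e_l|.
\]
Average the $p_j$-th power over the signs. The contraction principle and the Kahane-Khintchine inequality then give \eqref{T}.

Let $|Z|\ge3$. If $X_i=B$, the second family of test functions in Subsection~\ref{necc} satisfies $\|f_j\|_{p_j}\lesssim1$, so \eqref{frozen} gives $q_i\le p_i$. Under \eqref{norming}, taking the supremum over $g$ in \eqref{frozen} yields
\[
\int_Q|f|\,dx\le\|\phi^{m-1}f\|_{p_j'}\lesssim\|f\|_{A_i}.
\]
Choose $f=\phi\sum_k\eps_k\chi_{\xi_k}a_k$, average over the signs and use the contraction principle. This gives type $q_i$.
\end{proof}

Let $j$ be a partner of $i$ and let $1<\tau<2$. Take $E_i=\ell_\tau$, $E_j=\ell_{\tau'}$, all other $E_l=\mathbb C$, and $\lambda(a,b,e)=\langle a,b\rangle\prod_le_l$. These are UMD-spaces with property $(\alpha)$, and by reflexivity $\lambda$ comes from a multiplication with values in $E_0'$. Apply Lemma~\ref{geom} to the first $K$ unit vectors. In both of its cases we obtain $K^{1/\tau}\lesssim K^{1/q_i}$, that is, $q_i\le\tau$. Letting $\tau\to1$ gives (d), and Theorem~\ref{main} is proved. \qed

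\section{Proof of Theorem \ref{umd}: UMD-Spaces and Hilbert Spaces}\label{sec:umd}
The necessity statements in (A) and (B) are contained in Lemma~\ref{geom}. For sufficiency we use the anisotropic Mikhlin theorem of {\scshape T.~Hyt\"onen} \cite{Hy} in the following form. Let $Y$ be a UMD-space and $1<u<\infty$. If the dilates $a(D_k\,\cdot)$, $k\in\bZ$, of a scalar symbol $a$ are bounded in $C^\infty(\{1/2\le\rho\le2\})$, then $a$ is a Fourier multiplier on $L_u(\bR^d,Y)$, with a norm controlled by these bounds. In particular,
\begin{equation}\label{LP}
\Big\|\sum_k\eps_k2^{ks}\Delta_kf\Big\|_u\lesssim\|J^sf\|_u
\end{equation}
uniformly in the signs, and the operators $T_\eps=\sum_{k\ge0}\eps_k(\Delta_{k-1}+\Delta_k+\Delta_{k+1})$ are uniformly bounded on $L_u(\bR^d,Y)$. Since $f=\bE\,T_\eps\sum_k\eps_k\Delta_kf$, the Kahane-Khintchine inequality gives
\begin{equation}\label{type}
\|f\|_u\lesssim\|(\Delta_kf)_k\|_{L_u(\ell_q)}\qquad\text{if $Y$ has type $q$.}
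\end{equation}
For $q\le u$ the right-hand side is at most the norm in $\ell_q(L_u)$.

\subsection{The Case $|Z|\le2$}
In Section~\ref{sec:suff}, condition (d) was used only for the terms $\Lambda_{ij}$ with $j$ a partner of $i$. For such a term fix $(k_l)_{l\ne i,j}$, the difference $\mu=k_i-k_j\in[-c,c]$ and the point $x$. Apply \eqref{T} with
\[
e_l=\Delta_{k_l}f_l(x),\qquad a_k=2^{ks_i}\Delta_{k+\mu}f_i(x),\qquad b_k=2^{ks_j}\Delta_kf_j(x),
\]
where $a_k$ is replaced by $0$ if the corresponding term does not belong to $\Lambda_{ij}$. Summing and integrating, we get
\[
|\Lambda_{ij}|\lesssim\int\Gamma\cdot\big\|(2^{ks_i}\Delta_kf_i)_k\big\|_{\ell_{q_i}}\cdot\bE\Big|\sum_k\eps_k2^{ks_j}\Delta_kf_j\Big|\,dx.
\]
The three factors are bounded in $L_t$, $L_{p_i}$ and $L_{p_j}$ by Lemma~\ref{gamma}, condition (c) and \eqref{LP}, respectively. This proves (A).

\subsection{The Case $|Z|\ge3$}
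Let $Z_\infty=\{l\in Z:p_l=\infty,\ q_l>1\}$. For $l\in Z\setminus Z_\infty$ we have $\|f_l\|_{p_l}\lesssim1$. This is clear if $X_l=H$ or $q_l=1$. Otherwise $1<p_l<\infty$, and \eqref{type} applies. So if $Z_\infty$ is empty, we conclude as in Subsection~\ref{Z3}.

Suppose that $i\in Z_\infty$. The set $\{l\ne i:\sigma_l\le0\}$ contains $Z\setminus\{i\}$, and by (b) it is not critical. Hence $\sum_l\max\{-\sigma_l,0\}<N$. We can therefore choose exponents with $\sum_l1/u_l\le1$ such that
\[
u_l=p_l\ \ (l\in Z\setminus Z_\infty),\qquad
2\le u_l<\infty\ \ (l\in Z_\infty),\qquad
u_l\ge p_l,\ \ \sigma_l+N/u_l>0\ \ (l\notin Z).
\]
Let $\phi_z=\phi(\cdot-z)$, with $\phi$ as in Subsection~\ref{prel}. H\"older's inequality on the cubes $z+Q$ gives
\[
|\Lambda|\lesssim\sum_{z\in\bZ^d}\prod_{l\in I}\|\phi_zf_l\|_{u_l}.
\]
By (ii) it suffices to bound $(\|\phi_zf_l\|_{u_l})_z$ in $\ell_{p_l}$. This is clear for $l\in Z\setminus Z_\infty$. For $l\in Z_\infty$, \eqref{type} and Lemma~\ref{basic}~(c) give
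\[
\|\phi_zf_l\|_{u_l}\lesssim\|(\phi_z\Delta_kf_l)_k\|_{\ell_{q_l}(L_{u_l})}\lesssim1.
\]
For $l\notin Z$ we use Bernstein's inequality $\|\phi_z\Delta_kf_l\|_{u_l}\lesssim2^{kN(1/p_l-1/u_l)}\|\phi_z\Delta_kf_l\|_{p_l}$. It bounds the $\ell_{p_l}$-norm by a multiple of $\sum_k2^{-k(\sigma_l+N/u_l)}<\infty$. This proves (B).

\subsection{The Case of Hilbert Spaces}
Let $|Z|\le2$. In a Hilbert space $\bE|\sum_k\eps_kb_k|$ is comparable to $\|(b_k)\|_{\ell_2}$. So \eqref{T} holds if $q_i\le2$, and constant sequences show that it fails otherwise. The inequality $q_i\le p_i$ is part of (c).

Let $|Z|\ge3$. Sufficiency follows from (B), since Hilbert spaces have type $2$. Necessity follows from (B) applied to the product of scalars, which inherits \eqref{M} and satisfies \eqref{norming}. \qed

\section{Applications}\label{sec:appl}
\subsection{Operator-Valued Coefficients}
Let $Y_0,Y_1$ be arbitrary non-zero Banach spaces. Then
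\[
H^{s_1,\omega}_{p_1}(\bR^d,\cL(Y_1,Y_0))\cdot H^{s,\omega}_p(\bR^d,Y_1)\hookrightarrow H^{s,\omega}_p(\bR^d,Y_0)
\]
holds if and only if
\[
s_1\ge|s|,\qquad s_1>\frac N{p_1},\qquad s_1-\frac N{p_1}\ge\max\Big\{s-\frac Np,\ -s-\frac N{p'}\Big\}.
\]
Indeed, (i)--(iii) are these inequalities with $\ge$ in the second one. The set $\{0,2\}$ is critical, so (b) forces $\sigma_1>0$. If $\{0,1\}$ or $\{1,2\}$ is critical as well, the omitted index $l$ has $\sigma_l=\sigma_1\ne0$. Hence (b) imposes nothing else.

\subsection{Multiplication Algebras and Nemytskij Operators}
Let $E$ be any Banach algebra with non-zero product. The same computation with $s_1=s$ and $p_1=p$ shows that $H^{s,\omega}_p(\bR^d,E)$ is a multiplication algebra if and only if $s>N/p$. In that case $\|u^k\|\le C^{k-1}\|u\|^k$. Hence a power series $\sum_{k\ge1}c_kz^k$ with radius of convergence $r$ defines an analytic Nemytskij operator on the open ball of radius $r/C$ in $H^{s,\omega}_p(\bR^d,E)$.

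\section*{Appendix}
\renewcommand{\thesection}{A}\setcounter{theorem}{0}\setcounter{equation}{0}
The following facts are standard. We include the arguments to show that they need no assumption on the Banach space $E$. For norming subspaces of Bochner spaces, and for the properties of random sums used above, see \cite{HNVW}.

\subsection*{Convolution Estimates}
Let $\cM g(x)$ be the supremum of the averages of $|g|$ over the $\rho$-balls centred at $x$. The operator $\cM$ is bounded on $L_p$ for $1<p\le\infty$, see \cite[Chapter~I]{St}, and $w_k*|g|\lesssim\cM g$. Consequently,
\begin{equation}\label{W}
(g_k)_k\mapsto(w_k*g_k)_k\quad\text{is bounded on }\ell_q(L_p)\text{ and, if }1<p<\infty,\text{ on }L_p(\ell_q).
\end{equation}
The first assertion is Young's inequality. The second follows from the maximal theorem for $q=\infty$, by duality for $q=1$, and by interpolation in between.

If the functions $a_k(D_k\,\cdot)$ form a bounded subset of $\cS(\bR^d)$, then rescaling gives
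\begin{equation}\label{kernel}
|\mathcal F^{-1}a_k(x)|\le C_\ell\,2^{kN}(1+2^k\rho(x))^{-\ell}\qquad\text{for every }\ell.
\end{equation}
This applies to the symbols of $P_k$, $\Delta_k$ and $2^{-ks}J^s\Delta_k$ for $k\ge0$.

\begin{lemma}\label{basic}
Let $A=X^{s,\omega}_{p,q}(\bR^d,E)$, $f\in\cS(\bR^d,E)$ and $f_k^*=w_k*|\Delta_kf|$.
\begin{itemize}
\item[(a)] With $\langle z\rangle_k=(1+2^k\rho(z))^{N+1}$ we have $|\Delta_kf|\lesssim f_k^*$,
\[
f_k^*(x-z)\le\langle z\rangle_kf_k^*(x),\qquad
|\Delta_kf(x-z)-\Delta_kf(x)|\lesssim2^k\rho(z)\langle z\rangle_kf_k^*(x).
\]
\item[(b)] For $X=B,F,H$, the norm of $(2^{ks}f_k^*)_k$ in $\ell_q(L_p)$, $L_p(\ell_q)$, $L_p(\ell_\infty)$, respectively, is $\lesssim\|f\|_A$.
\item[(c)] Let $f=\sum_{k\ge0}g_k$ in $\cS(\bR^d,E)$, where the spectrum of $g_k$ lies in $\{\rho\le C2^k\}$ and, for $k\ge1$, in $\{\rho\ge2^k/C\}$. For $X=B,F,H$, the norm $\|f\|_A$ is bounded by a multiple of the norm of $(2^{ks}g_k)_k$ in $\ell_q(L_p)$, $L_p(\ell_q)$, $L_p(\ell_1)$, respectively.
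\item[(d)] The norm $\|f\|_A$ is comparable to the supremum of $|\int\langle f,v\rangle\,dx|$ over the Schwartz functions $v$ in the unit ball of $X^{-s,\omega}_{p',q'}(\bR^d,E')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Subadditivity of $\rho$ gives $w_k(x-z)\le\langle z\rangle_kw_k(x)$. The kernel $\Theta$ of $P_{k+1}$ satisfies $\Theta*\Delta_kf=\Delta_kf$ and $|\Theta|\lesssim w_k$, as well as $|\Theta(x-z)-\Theta(x)|\lesssim2^k\rho(z)\langle z\rangle_kw_k(x)$. To see the last bound, rescale to $k=0$. Then use the mean value theorem if $\rho(z)\le1$, where $|z|\lesssim\rho(z)$, and the triangle inequality otherwise.

(b) Apply \eqref{W}. For $X=H$ note that $2^{ks}|\Delta_kf|\lesssim\cM J^sf$.

(c) We have $\Delta_\kappa g_k=0$ unless $|\kappa-k|\lesssim1$. By \eqref{kernel}, both $|\Delta_\kappa g_k|$ and $2^{-ks}|J^sg_k|$ are $\lesssim w_k*|g_k|$. Now apply \eqref{W}.

(d) For $X=H$ use that $J^s$ is symmetric and that $\cS(\bR^d,E')$ is norming for $L_p(\bR^d,E)$. Otherwise, the identity $\int\langle f,v\rangle=\sum_{|k-k'|\le1}\int\langle\Delta_kf,\Delta_{k'}v\rangle$ and H\"older's inequality give one bound. For the other, choose a finite sequence $(g_k)$ in $\cS(\bR^d,E')$ that almost norms $(2^{ks}\Delta_kf)_k$. Then put $v=\sum_k2^{ks}\Delta_kg_k$, and use (c) and \eqref{W}.
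\end{proof}

\subsection*{An Embedding of Different Scales}
The next lemma is a form of the embedding of {\scshape B.~Jawerth} \cite{Ja}.

\begin{lemma}\label{jaw}
If $1<p\le\infty$ and $\|g\|_p\le1$, then $(w_k*|g|)_k$ is controlled by $(0,p,p)$. If $\|f\|_A\le1$ in Lemma~\ref{basic}, then $(f_k^*)_k$ is controlled by $(s,p,q)$ for $X=B$, and by $(s,p,p)$ for $X\in\{F,H\}$.
\end{lemma}

\begin{proof}
Young's inequality gives $\|w_k*g\|_u\lesssim2^{kN(1/v-1/u)}\|g\|_v$ for $1\le v\le u\le\infty$. This settles the case $p=\infty$ and the case $X=B$.

Let $1<p<u$ and put $Tg(k)=2^{kN/u}\|w_k*|g|\|_u$. Then $Tg(k)\lesssim2^{kN/v}\|g\|_v$. So the sublinear operator $T$ is of weak type $(v,v)$ for $v=1$ and $v=u$, if the point $k\in\bN_0$ is given the mass $2^{-kN}$. The Marcinkiewicz theorem yields $\sum_k2^{-kN}(Tg(k))^p\lesssim1$, which is the first assertion. For $X\in\{F,H\}$, apply it to $g=\sup_k2^{ks}|\Delta_kf|$.
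\end{proof}

\end{document}
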